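\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fun}{\mathsf{T}}
\newcommand{\Ff}{\mathsf{F}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\psf}{\mathcal{P}}
\newcommand{\MSO}{\mathtt{MSO}}
\newcommand{\muML}{\mu\mathtt{ML}}
\newcommand{\RML}{\mathtt{RML}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Fa}{\mathit{Fa}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{An expressive completeness theorem for all set functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

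\begin{abstract}
We prove a Janin--Walukiewicz theorem that holds for every coalgebra type. For any set functor, a formula of coalgebraic monadic second-order logic is invariant under behavioural equivalence if and only if it is equivalent to a formula of the coalgebraic $\mu$-calculus with the positivity restriction removed. Fixpoint formulas of this calculus are evaluated by transfinite iteration, taking lower limits at limit stages. We derive the result from an interpolation theorem for entailment along behavioural equivalence, for which the ordinary $\mu$-calculus is too weak even on Kripke models. The calculus is not contained in monadic second-order logic, and we show that this cannot be avoided: no logic that accesses coalgebras only through predicate liftings, whatever its fixpoint operators, coincides with the invariant fragment for all functors.
\end{abstract}

\maketitle

\section{Introduction}

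\subsection{Expressive completeness for coalgebras}

By the Janin--Walukiewicz theorem \cite{JW}, the modal $\mu$-calculus defines exactly those properties of Kripke models that are bisimulation invariant and definable in monadic second-order logic ($\MSO$). Many other kinds of system, such as weighted and probabilistic systems, games and neighbourhood models, are coalgebras for a set functor $\fun$. Each functor has its own $\mu$-calculus $\muML_\fun$ \cite{CKP}, and one would like a single theorem that covers them all.

Enqvist, Seifan and Venema \cite{ESV} introduced a second-order logic $\MSO_\fun$ for this purpose. They proved that $\muML_\fun$ is its invariant fragment $\MSO_\fun/{\sim}$ if $\fun$ admits what they call adequate uniform constructions, and they treated monotone neighbourhood models by a separate argument. They asked whether any condition on the functor is needed, and conjectured that some condition is. A later theorem for logics with a uniform disjunctive basis was withdrawn in the corrected version of \cite{EV}. Colcombet, Doumane and Kuperberg \cite{CDK} have since proved the original theorem over finite Kripke models. As far as we know, no result of this kind is available for arbitrary functors. This paper answers the following question.

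\begin{qu}
Is there a modal fixpoint logic, defined uniformly in $\fun$, that expresses all invariant properties definable in $\MSO_\fun$, for every functor $\fun$? Can it be chosen to express exactly these properties?
\end{qu}

\subsection{A theorem for all functors}

The answer to the first part is yes. We keep the syntax of the coalgebraic $\mu$-calculus, with simultaneous fixpoints, and drop the requirements that modalities be monotone and bound variables positive. A fixpoint formula is evaluated by iterating its body from the empty set, with lower limits at limit stages, and it holds at the points that eventually belong to every stage. On ordinary formulas this is the usual semantics. We call the resulting logic the \emph{revision calculus} $\RML_\fun$.

\begin{thm}[Expressive completeness]\label{t:main}
Let $\fun$ be any set functor. A formula of $\MSO_\fun$ is invariant under behavioural equivalence if and only if it is equivalent to a formula of $\RML_\fun$.
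\end{thm}

The functor need not be finitary or preserve weak pullbacks, and the second-order formula may use non-monotone predicate liftings. So the theorem applies to Markov chains, to systems weighted in any commutative monoid, to bounded counting and bounded branching, and to arbitrary neighbourhood models. We obtain it from a stronger statement, modelled on the interpolation theorems of Barwise and van Benthem \cite{BvB}.

\begin{thm}[Interpolation]\label{t:int}
For any set functor $\fun$ and $\phi,\psi\in\MSO_\fun$, the following are equivalent.
\begin{enumerate}
\item Whenever two tree models are behaviourally equivalent and the first satisfies $\phi$, the second satisfies $\psi$.
\item There is a formula $\theta\in\RML_\fun$ such that all tree models satisfy $\phi\to\theta$ and $\theta\to\psi$.
\end{enumerate}
\end{thm}

\subsection{The limits of generic logics}

Theorem~\ref{t:main} is not an equality of logics, since $\RML_\fun$ is in general not contained in $\MSO_\fun$. The answer to the second part of the question shows that this is forced. Call a logic \emph{lifting-based} if it accesses the coalgebra map only through predicate liftings (Definition~\ref{d:lb}). No restriction is put on its connectives, quantifiers or fixpoint operators.

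\begin{thm}[No exact generic logic]\label{t:nogo}
Let $\Ff X=\{(x_1,x_2,x_3,x_4)\in X^4\mid x_1=x_2\text{ or }x_3=x_4\}$. No lifting-based logic coincides with $\MSO_\fun/{\sim}$ for both $\fun=\Id^4$ and $\fun=\Ff$.
\end{thm}

Thus a uniform logic that is complete for all functors has to go beyond $\MSO$. As a by-product, $\muML_\Ff$ is not complete, in line with the conjecture of \cite{ESV}. We also show that the interpolants of Theorem~\ref{t:int} cannot be found within $\MSO/{\sim}$ even for Kripke models (Proposition~\ref{p:kripke}).

\subsection{Method and related work}

The proofs in \cite{JW,ESV} translate one automaton, transition by transition, using a suitable unravelling. For a general functor, the availability of a transition may depend on whether two successors are behaviourally equivalent, and a modal automaton cannot test this. We therefore use two automata, for $\phi$ and for $\neg\psi$. A finite game witnesses that they accept no pair of equivalent models. The interpolant then computes, at each point and for each inconsistent set of automaton states, a state that certainly fails there. We call this a \emph{blame}. In one step of the computation we identify successors that currently carry the same blame, and test the transitions on the resulting finite quotient. This test is always a predicate lifting, though in general not a monotone one.

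Several ingredients are known. The iteration rule is that of Herzberger's revision sequences \cite{Her}. It is close to Kreutzer's semantics for partial fixpoints \cite{Kre}, which stops at the first cycle of stages. Modal fixpoint logic without positivity was studied, under the inflationary semantics, in \cite{DGK}. Our configurations are a variant of Safra's construction \cite{Saf,Pit}, and the reading of names as ordinals comes from the proof systems of Jungteerapanich and Stirling \cite{Jun,Sti}. Separators are extracted from emptiness games in \cite{SA}, and automata that test siblings for equality are studied in \cite{CLS}. The counterexamples adapt Curry's paradox, in the iterated form that Moh \cite{Moh} used for many-valued logics.

\section{Some technical background}

\subsection{Coalgebras and predicate liftings}

We follow the conventions of \cite{ESV}. In particular, set functors are taken to preserve injections; this is automatic for maps with non-empty domain. We fix a finite set $P$ of propositional variables and call its subsets \emph{colours}.

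A \emph{model} $\bbS=(S,\sigma,V)$ consists of maps $\sigma:S\to\fun S$ and $V:S\to\psf P$. A \emph{morphism} $f:\bbS\to\bbS'$ satisfies $\sigma'\circ f=\fun f\circ\sigma$ and $V'\circ f=V$. Two pointed models are \emph{behaviourally equivalent} if their points are identified by morphisms into a common model. A property is \emph{invariant} if it does not distinguish equivalent pointed models, that is, if morphisms preserve and reflect it.

A \emph{one-step frame} is a pair $(X,\alpha)$ with $\alpha\in\fun X$. Adding a valuation $U:X\to\psf A$ gives a \emph{one-step model} over the finite set $A$. By the Yoneda lemma, \emph{predicate liftings} over $A$ correspond to subsets $E\subseteq\fun\psf A$ \cite{Sch}: the lifting holds in $(X,\alpha,U)$ iff $\fun U(\alpha)\in E$. It is \emph{monotone} if its truth is preserved when $U$ is enlarged. For a lifting $\lambda$ over $\{1,\dots,k\}$ and $Z_1,\dots,Z_k\subseteq S$, let $\lambda^\bbS(Z_1,\dots,Z_k)$ be the set of $s$ such that $\lambda$ holds in $(S,\sigma(s),t\mapsto\{i\mid t\in Z_i\})$.

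A \emph{tree model} is a pointed model together with a tree on $S$, rooted at the distinguished point, in which each $\sigma(s)$ is the image of an element $\sigma|_s\in\fun(\ch(s))$. Here $\ch(s)\subseteq S$ is the set of children of $s$.

\begin{fact}\label{f:tree}
Every pointed model is behaviourally equivalent to a tree model.
\end{fact}

Indeed, take as nodes the finite sequences over $S$ that begin with the distinguished point. Give a sequence $w$ with last entry $s$ the colour $V(s)$ and the structure $\fun(t\mapsto wt)(\sigma(s))$. The map sending a sequence to its last entry is a morphism.

\subsection{Coalgebraic MSO and its automata}

The formulas of $\MSO_\fun$ are given by
\[
\phi::=\mathsf{sr}(p)\mid p\subseteq q\mid\lambda(p,q_1,\dots,q_k)\mid\neg\phi\mid\phi\vee\phi\mid\exists p.\phi .
\]
Variables denote sets of points. The formula $\mathsf{sr}(p)$ says that $p$ is the singleton of the distinguished point, and $\lambda(p,\bar q)$ says that $p\subseteq\lambda^\bbS(\bar q)$. We allow all predicate liftings $\lambda$, whereas \cite{ESV} allows the monotone ones. All our results hold for both versions, since the counterexamples use only monotone liftings.

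An \emph{automaton} $\bbA=(A,\Delta,\Omega,a_I)$ has a finite set $A$ of states, an initial state $a_I$ and a priority map $\Omega:A\to\omega$. For each state $a$ and colour $\gamma$ it has an isomorphism-closed class $\Delta(a,\gamma)$ of one-step models $(Y,\beta,U)$ over $A$ in which $|U(y)|\le1$ for all $y$. Its acceptance game on a tree model is played as follows. At a position $(a,s)$, player $\exists$ picks $U$ with $(\ch(s),\sigma|_s,U)\in\Delta(a,V(s))$. Then $\forall$ picks the next position $(b,t)$, with $b\in U(t)$. A player who cannot move loses, and $\exists$ wins an infinite match iff the largest priority occurring infinitely often is even. The model is \emph{accepted} if $\exists$ wins from $a_I$ at the root.

\begin{fact}[{\cite[Section 4]{ESV}}]\label{f:aut}
For every formula of $\MSO_\fun$ with free variables in $P$, some automaton accepts exactly the tree models that satisfy it.
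\end{fact}

This combines the translation into second-order automata with the simulation theorem of \cite{ESV}. The proof given there uses monotonicity of $\lambda$ only in the automaton for $\lambda(p,\bar q)$, where a state $b_i$ checks that $q_i$ holds. For an arbitrary $\lambda$, add a state $b_i'$ checking that $q_i$ fails, and require each child of a $p$-point to receive $b_i$ or $b_i'$. Then $b_i$ must go to exactly the children satisfying $q_i$, and the rest of the proof is unchanged.

We also use the positional determinacy of parity games, and the description of their winning regions by nested fixpoints \cite{EJ,Wal}.

\section{The revision calculus}

\begin{defi}
The formulas of $\RML_\fun$ are given by
\[
\theta::=p\mid\bot\mid\neg\theta\mid\theta\vee\theta\mid\lambda(\theta_1,\dots,\theta_k)\mid\mu_j(x_1,\dots,x_k).(\theta_1,\dots,\theta_k),
\]
where $\lambda$ is any predicate lifting and $1\le j\le k$. There is no condition on the occurrences of the variables $x_i$.

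A modality $\lambda$ is interpreted by $\lambda^\bbS$. For the last clause, let $\Theta:(\psf S)^k\to(\psf S)^k$ be the operator defined by $\bar\theta$ as a function of $\bar x$. Put, componentwise,
\[
Z^0=\emptyset,\qquad Z^{\zeta+1}=\Theta(Z^\zeta),\qquad Z^\eta=\bigcup_{\xi<\eta}\ \bigcap_{\xi\le\zeta<\eta}Z^\zeta\quad(\eta\text{ a limit}).
\]
Then $\mu_j\bar x.\bar\theta$ holds at $s$ iff $s\in Z_j^\zeta$ for all sufficiently large ordinals $\zeta$.
\end{defi}

If $\Theta$ is monotone, the stages increase to its least fixpoint. So $\muML_\fun$ is a fragment of $\RML_\fun$. We shall use the dual operator
\[
\nu_j\bar x.\bar\theta:=\neg\mu_j\bar x.(\neg\theta_1[\neg\bar x/\bar x],\dots,\neg\theta_k[\neg\bar x/\bar x]).
\]
Its iteration starts with $S$ in each component. A point belongs to a limit stage iff it belongs to cofinally many earlier stages, and it satisfies the formula iff it belongs to arbitrarily late stages.

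\begin{prop}\label{p:inv}
Every formula of $\RML_\fun$ is invariant.
\end{prop}

\begin{proof}
Let $f:\bbS\to\bbS'$ be a morphism. The map $f^{-1}$ commutes with complements, with arbitrary unions and intersections, and with the modalities. By induction on formulas, and on stages in the fixpoint case, it maps the meaning of a formula in $\bbS'$ to its meaning in $\bbS$, when free variables are interpreted by preimages.
\end{proof}

\section{A game for joint satisfiability}\label{s:game}

In this section and the next we fix two automata $\bbA$ and $\bbB$, with disjoint state sets and initial states $a_I$ and $b_I$. We write $Q$ for the union of the state sets, and $\Delta$ and $\Omega$ for the combined transition and priority maps. Let $O$ be the set of odd priorities, and put $n=|Q|\cdot|O|$.

\subsection{Configurations}

When points of a model are identified, several states may have to be checked at the same point. We keep track of their histories by means of names.

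\begin{defi}
A \emph{configuration} $c$ consists of a set $W_c\subseteq Q$, a finite list of \emph{names} ordered from oldest to youngest, a \emph{level} $\ell(z)\in O$ for each name $z$, and a set $N_c(q)$ of names for each $q\in W_c$. A member $z$ of a set $N$ of names is \emph{covered} in $N$ if $N$ contains a younger name of the same level, and \emph{exposed} in $N$ otherwise. We require each name of $c$ to be exposed in some $N_c(q)$.
\end{defi}

A set has at most one exposed name of each level, so a configuration has at most $n$ names. Up to renaming, the configurations therefore form a finite set $C$. Write $z\prec z'$ if $\ell(z)>\ell(z')$, or if the levels are equal and $z$ is older. A set $N$ is \emph{better} than a set $N'\ne N$ if the $\prec$-least name in their symmetric difference lies in $N$.

\begin{defi}\label{d:step}
For $R\subseteq W_c\times Q$, the configuration $c\cdot R$ has $W_{c\cdot R}=R[W_c]$ and is obtained in three steps.
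\begin{enumerate}
\item Append to the list one new name of each level. For $q\in W_c$, form $N^+(q)$ from $N_c(q)$ by removing all names of level below $\Omega(q)$ and, if $\Omega(q)$ is odd, adding the new name of level $\Omega(q)$.
\item For $q'\in R[W_c]$, let $\pred(q')$ be a state $q$ with $qRq'$ for which $N^+(q)$ is best, breaking ties by a fixed order on $Q$. Give $q'$ the set $N^+(\pred(q'))$.
\item Go through the names $z$ from oldest to youngest. If $z$ lies in none of the current sets, \emph{delete} it from the list. If it lies in some set and is covered in every set containing it, \emph{reset} it: remove from these sets all younger names of its level.
\end{enumerate}
Let $i$ be least such that $c$ has no $i$-th name, or its $i$-th name is deleted or reset. The \emph{event} $e(c,R)$ is $2i$ if that name is reset, and $2i-1$ otherwise.
\end{defi}

A name that survives its turn in step (3) is exposed in some set, and later turns remove only younger names. So $c\cdot R$ is a configuration. Events lie between $1$ and $2n+1$. If the event is $e$, then the first $\lfloor e/2\rfloor$ names of $c$ exist and are also the first $\lfloor e/2\rfloor$ names of $c\cdot R$.

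\begin{lem}\label{l:trace}
Let $c_{t+1}=c_t\cdot R_t$ for all $t<\omega$, and let $q_0R_0q_1R_1q_2\cdots$ be a sequence of states whose largest infinitely recurring priority $k$ is odd. Then the least infinitely recurring event $e(c_t,R_t)$ is even.
\end{lem}

\begin{proof}
Regard the new names at each step as distinct from all earlier ones. Then $\prec$ well-orders all the names that occur. Put $N_t=N_{c_t}(q_t)$.

We first show that some name is reset infinitely often. Suppose not. We construct, for each $j$, a set $u$ of $j$ names of level at least $k$ that is a $\prec$-initial segment of $N_t$ for all large $t$. For $j=n+1$ this is a contradiction.

Given $u$, consider only times $t$ so late that $u$ is an initial segment of $N_t$, that $\Omega(q_t)\le k$, and that no name in $u$ is reset any more. Call $t$ \emph{good} if $N_t\setminus u$ has a $\prec$-least element $w_t$, of level at least $k$. Suppose that $t$ is good or $\Omega(q_t)=k$. Then $N^+(q_t)$ begins with $u$, followed by a name $w^+$ of level at least $k$, and $w^+=w_t$ if $t$ is good. The set $N$ given to $q_{t+1}$ in step (2) contains $u$ and is at least as good as $N^+(q_t)$. Hence $N\setminus u$ has a least element $w\preceq w^+$. Step (3) could remove $w$ from $N$ only by resetting an older name of the same level in $N$, and such a name would lie in $u$. So $t+1$ is good and $w_{t+1}=w\preceq w^+$.

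Since $\Omega(q_t)=k$ infinitely often, all large $t$ are good, and $w_t$ is eventually non-increasing. It is therefore eventually constant, and we add its final value to $u$.

Now take a name that is reset infinitely often. Its position in the list is eventually a constant $i$, and from then on none of the first $i$ names is deleted. So odd events below $2i$ occur finitely often, while events at most $2i$ occur infinitely often.
\end{proof}

\subsection{The game}

\begin{defi}
Let $q$ be a state and $\gamma$ a colour. A \emph{$(q,\gamma)$-move} on a one-step frame $(X,\alpha)$ is a map $m:X\to\psf Q$ for which there are $(Y,\beta,U)\in\Delta(q,\gamma)$ and $h:Y\to X$ such that $\fun h(\beta)=\alpha$ and $U(y)\subseteq m(h(y))$ for all $y\in Y$.

An \emph{option} at a configuration $c$ consists of a colour $\gamma$, a one-step frame $(X,\alpha)$ with $X$ finite, and a $(q,\gamma)$-move $m_q$ on this frame for each $q\in W_c$. Each $x\in X$ then determines a relation $R_x=\{(q,q')\mid q\in W_c,\ q'\in m_q(x)\}$.
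\end{defi}

In the \emph{joint game}, $\exists$ picks an option at the current configuration $c$, and $\forall$ picks $x\in X$. The match continues at $c\cdot R_x$, producing the event $e(c,R_x)$. A player who cannot move loses, and $\forall$ wins an infinite match iff the least infinitely recurring event is even. Only the set $\{R_x\mid x\in X\}$ of an option matters, so this is a finite parity game. Let $c_0$ be the configuration with states $\{a_I,b_I\}$ and no names.

\begin{prop}\label{p:models}
If $\exists$ wins the joint game from $c_0$, then there are two behaviourally equivalent tree models, accepted by $\bbA$ and by $\bbB$ respectively.
\end{prop}

\begin{proof}
Let $H$ be the winning region of $\exists$. A positional winning strategy gives an option $(\gamma_c,X_c,\alpha_c,(m^c_q)_q)$ at each $c\in H$. Define $g_c:X_c\to H$ by $x\mapsto c\cdot R_x$. We turn $H$ into a model by giving $c$ the colour $\gamma_c$ and the structure $\fun g_c(\alpha_c)$.

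We build a tree model whose nodes carry labels $(c,J)$, with $c\in H$, $J\subseteq W_c$ and $|J|\le1$. The root has label $(c_0,\{a_I\})$. Consider a node labelled $(c,J)$. If $J=\{q\}$, choose $(Y,\beta,U)$ and $h$ witnessing that $m^c_q$ is a $(q,\gamma_c)$-move. If $J=\emptyset$, take $(Y,\beta)=(X_c,\alpha_c)$, $h=\mathrm{id}$ and $U(y)=\emptyset$ for all $y$. The node gets the colour $\gamma_c$ and one new child for each $y\in Y$, labelled $(g_c(h(y)),U(y))$. Its structure is the copy of $\beta$ on these children. Since $\fun(g_c\circ h)(\beta)=\fun g_c(\alpha_c)$, the first component of the label is a morphism to $H$.

In the acceptance game of $\bbA$, let $\exists$ play the copy of $U$ at each node. A match then only visits positions $(q,s)$ where $s$ has a label $(c,\{q\})$, so her moves are legal. An infinite match yields a match of the joint game that follows her winning strategy, and its states form a sequence as in Lemma~\ref{l:trace}. By that lemma their largest recurring priority is even. So $\bbA$ accepts the tree model.

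Starting from $(c_0,\{b_I\})$ gives a tree model accepted by $\bbB$. Both roots are mapped to $c_0$.
\end{proof}

Finally we record the fixpoint description of the winning region of $\forall$. For $D_1,\dots,D_{2n+1}\subseteq C$, let $G_{2n+2}(D_1,\dots,D_{2n+1})$ be the set of $c$ at which every option has an $x$ with $c\cdot R_x\in D_{e(c,R_x)}$. For $e\le2n+1$, let $G_e(D_1,\dots,D_{e-1})$ be the least fixpoint, if $e$ is odd, or the greatest fixpoint, if $e$ is even, of the monotone map
\[
D\mapsto G_{e+1}(D_1,\dots,D_{e-1},D).
\]
Then $G_1$ is the winning region of $\forall$.

\section{Expressive completeness}

We now turn this nested fixpoint into formulas of $\RML_\fun$, working from the inside out.

\subsection{Ranks and blame}

Consider a tree model $\bbS$. Fix a positional strategy for $\exists$ in the acceptance games of $\bbA$ and $\bbB$ on $\bbS$ that wins from all her winning positions. For a winning position $(q,s)$, write $(q,s)\to(q',t)$ if $q'\in U(t)$ for the valuation $U$ that the strategy picks.

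For each $k\in O$ there is an ordinal-valued map $\rho_k$ on the winning positions such that $(q,s)\to(q',t)$ implies
\begin{equation}\label{e:rank}
\rho_k(q',t)\le\rho_k(q,s)\ \text{ if }\Omega(q)<k,\qquad
\rho_k(q',t)<\rho_k(q,s)\ \text{ if }\Omega(q)=k.
\end{equation}
To see this, put $\pi'$ below $\pi$ if there is a non-empty $\to$-path from $\pi$ to $\pi'$ on which the largest priority, ignoring the last position, is $k$. This relation is well-founded because the strategy is winning. Let $\rho_k$ be its rank function.

We read the names of a configuration as ordinal bounds on these ranks.

\begin{defi}
Let $q\in W_c$, and let $\xi_1,\dots,\xi_i$ be ordinals, with $0\le i\le n$. A position $(q,s)$ \emph{meets} $(c;\xi_1,\dots,\xi_i)$ if it is winning for $\exists$ and, for each $j\le i$ such that $c$ has a $j$-th name $z$ and $z\in N_c(q)$,
\[
\rho_{\ell(z)}(q,s)\le\xi_j,\quad\text{with strict inequality if $z$ is covered in $N_c(q)$.}
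\]
For $i\ge1$, it \emph{strictly meets} $(c;\xi_1,\dots,\xi_i)$ if it meets $(c;\xi_1,\dots,\xi_{i-1})$ and, in case $N_c(q)$ contains the $i$-th name of $c$, it meets $(c;\xi_1,\dots,\xi_{i-1},\zeta)$ for some $\zeta<\xi_i$.

For an event $e$ and a tuple $\bar\xi$ of length at least $\lfloor e/2\rfloor$, we say that $(q,s)$ \emph{$e$-meets} $(c;\bar\xi)$ if either $e=2i-1$ and it meets $(c;\xi_1,\dots,\xi_{i-1})$, or $e=2i$ and it strictly meets $(c;\xi_1,\dots,\xi_i)$.
\end{defi}

All these conditions are preserved when the ordinals are increased.

\begin{lem}\label{l:step}
Suppose that $(q,s)$ meets $(c;\xi_1,\dots,\xi_n)$ and $(q,s)\to(q',t)$. Let $R\subseteq W_c\times Q$ be such that $q'\in W_{c\cdot R}$ and $\pred(q')=q$. Then $(q',t)$ $e$-meets $(c\cdot R;\bar\xi)$, where $e=e(c,R)$.
\end{lem}

\begin{proof}
The position $(q',t)$ is winning. Let $j\le\lfloor e/2\rfloor$, and let $z$ be the $j$-th name of both $c$ and $c\cdot R$. Suppose $z\in N_{c\cdot R}(q')$. Since $N_{c\cdot R}(q')\subseteq N^+(q)$, we have $z\in N_c(q)$ and $\ell(z)\ge\Omega(q)$. By \eqref{e:rank},
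\[
\rho_{\ell(z)}(q',t)\le\rho_{\ell(z)}(q,s)\le\xi_j .
\]
If $z$ is covered in $N^+(q)$, one of these inequalities is strict. Indeed, either $z$ is covered in $N_c(q)$, or it is covered by the new name and $\Omega(q)=\ell(z)$.

This applies whenever $z$ is covered in $N_{c\cdot R}(q')$, which settles all $j<e/2$. If $e=2j$, then $z$ was reset. It was therefore covered in $N^+(q)$ and is exposed in $N_{c\cdot R}(q')$. So we may take $\zeta=\rho_{\ell(z)}(q',t)<\xi_j$.
\end{proof}

\begin{defi}
A \emph{blame} on $D\subseteq C$ is a family $Z$ of sets $Z_{c,q}\subseteq S$, for $c\in D$ and $q\in W_c$. It is
\begin{itemize}
\item \emph{total} if $\bigcup_{q\in W_c}Z_{c,q}=S$ for every $c\in D$;
\item \emph{$\bar\xi$-sound} if no $(q,s)$ with $s\in Z_{c,q}$ meets $(c;\bar\xi)$;
\item \emph{$(e,\bar\xi)$-sound} if no $(q,s)$ with $s\in Z_{c,q}$ $e$-meets $(c;\bar\xi)$.
\end{itemize}
\end{defi}

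In particular, a blame is sound for the empty tuple iff $s\in Z_{c,q}$ implies that $\exists$ loses from $(q,s)$.

\subsection{Defining a blame}

Write $D^{(d)}$ for the set of configurations in $D$ with at least $\lfloor d/2\rfloor$ names. A transition with event $d$ always ends in $C^{(d)}$.

\begin{prop}\label{p:blame}
Let $1\le e\le2n+2$, and let $\bar D=(D_1,\dots,D_{e-1})$ be a tuple of subsets of $C$. There are formulas $\Psi_{c,q}\in\RML_\fun$, for $c\in G_e(\bar D)$ and $q\in W_c$, whose free variables lie in $P$ or among
\[
x^d_{c',q'}\qquad(1\le d<e,\ c'\in D_d^{(d)},\ q'\in W_{c'}),
\]
with the following property. Take any tree model, with a strategy and ranks as above, and interpret each family $x^d$ by a total blame $Z^d$ on $D_d^{(d)}$. Then:
\begin{enumerate}
\item[(a)] the formulas $\Psi$ define a total blame on $G_e(\bar D)$;
\item[(b)] for every tuple $\bar\xi$ of length $\lfloor(e-1)/2\rfloor$, if each $Z^d$ is $(d,\bar\xi)$-sound, then this blame is $\bar\xi$-sound.
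\end{enumerate}
\end{prop}

\begin{proof}
We use downward induction on $e$.

\medskip\noindent\textbf{The case $e=2n+2$.}
A \emph{label} is a set $\kappa$ of variables $x^d_{c',q'}$ that contains, for each $d$ and each $c'\in D_d^{(d)}$, at least one variable of the form $x^d_{c',q'}$. Let $K$ be the finite set of labels. As the blames $Z^d$ are total, the variables true at a point $t$ form a label $L(t)$.

Let $q\in W_c$. Call a map $m:K\to\psf Q$ \emph{refuted at $(c,q)$} if there are $\kappa\in K$, $R\subseteq W_c\times Q$ and $q'\in m(\kappa)\cap W_{c\cdot R}$ such that
\[
\pred(q')=q\qquad\text{and}\qquad x^{e(c,R)}_{c\cdot R,\,q'}\in\kappa ,
\]
where $\pred$ refers to the transition from $c$ along $R$. For each colour $\gamma$, put
\[
E^\gamma_{c,q}=\{\alpha\in\fun K\mid\text{every $(q,\gamma)$-move on $(K,\alpha)$ is refuted at $(c,q)$}\}.
\]
Since $K$ is a subset of the powerset of the variables and $\fun$ preserves injections, $E^\gamma_{c,q}$ determines a predicate lifting $\lambda^\gamma_{c,q}$ over these variables. Let $\Psi_{c,q}=\bigvee_\gamma(\hat\gamma\wedge\lambda^\gamma_{c,q}(\bar x))$, where $\hat\gamma$ is the conjunction of literals describing $\gamma$. Thus
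\[
s\Vdash\Psi_{c,q}\quad\text{iff}\quad\fun L(\sigma(s))\in E^{V(s)}_{c,q}.
\]

For (a), let $c\in G_{2n+2}(\bar D)$, and suppose that $s$ satisfies none of the $\Psi_{c,q}$. Put $\gamma=V(s)$ and $\alpha=\fun L(\sigma(s))$. For each $q\in W_c$, choose a $(q,\gamma)$-move $m_q$ on $(K,\alpha)$ that is not refuted at $(c,q)$. These moves form an option at $c$. Hence there is $\kappa\in K$ with $c\cdot R_\kappa\in D_d^{(d)}$, where $d=e(c,R_\kappa)$. As $\kappa$ is a label, it contains $x^d_{c\cdot R_\kappa,\,q'}$ for some $q'$. For $q=\pred(q')$ we have $q'\in m_q(\kappa)$. So $m_q$ is refuted at $(c,q)$, a contradiction.

For (b), suppose that $s\Vdash\Psi_{c,q}$ and that $(q,s)$ meets $(c;\bar\xi)$. Let $U$ be the valuation that the strategy picks at $(q,s)$, and put
\[
m(\kappa)=\bigcup\{U(t)\mid t\in\ch(s),\ L(t)=\kappa\}.
\]
The restriction of $L$ to $\ch(s)$ shows that $m$ is a $(q,V(s))$-move on $(K,\fun L(\sigma(s)))$. So $m$ is refuted at $(c,q)$, say by $\kappa$, $R$ and $q'$. Choose $t\in\ch(s)$ with $L(t)=\kappa$ and $q'\in U(t)$, and put $d=e(c,R)$. Then $t\in Z^d_{c\cdot R,\,q'}$. But $(q',t)$ $d$-meets $(c\cdot R;\bar\xi)$ by Lemma~\ref{l:step}. This contradicts the soundness of $Z^d$.

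\medskip\noindent\textbf{The case $e=2i-1$.}
Put $I_0=\emptyset$ and $I_{j+1}=G_{e+1}(\bar D,I_j)$. As $C$ is finite, $I_j=G_e(\bar D)$ for some $j$. Let $\Psi^0$ be the empty family. Obtain $\Psi^{j+1}$ from the formulas for $e+1$ and $(\bar D,I_j)$ by substituting $\Psi^j$ for $x^e$.

The tuples in (b) have length $i-1$ for both $e$ and $e+1$. For such tuples, $(e,\bar\xi)$-soundness is the same as $\bar\xi$-soundness. By induction on $j$, the family $\Psi^j$ therefore satisfies (a) and (b) on $I_j$.

\medskip\noindent\textbf{The case $e=2i\le2n$.}
Put $D=G_e(\bar D)$, so that $D=G_{e+1}(\bar D,D)$. Let $\Psi'$ be the formulas for $e+1$ and $(\bar D,D)$. Take fresh variables $f$ and $y_{c,q}$, for $c\in D$ and $q\in W_c$, and put
\[
Y_{c,q}=\begin{cases}y_{c,q}&\text{if $N_c(q)$ contains the $i$-th name of $c$,}\\ y_{c,q}\wedge\neg f&\text{otherwise.}\end{cases}
\]
Let $\Psi_{c,q}$ be the component for $y_{c,q}$ of the simultaneous $\nu$-formula in which $y_{c,q}$ has body $\Psi'_{c,q}[Y/x^e]$ and $f$ has body $\bot$.

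Let $Z(\zeta)$ be the blame on $D$ that the formulas $Y$ define at stage $\zeta$. The variable $f$ is true everywhere at stage $0$, and nowhere at later stages. So $Z(0)_{c,q}$ is $S$ if $N_c(q)$ contains the $i$-th name of $c$, and is empty otherwise. The blame $Z(\zeta+1)$ is defined by $\Psi'$, with $x^e$ interpreted by $Z(\zeta)$. The limit stages and the value of $\Psi$ are upper limits of the blames $Z(\zeta)$.

For (a), note that $Z(0)$ is total on $D^{(e)}$, since the $i$-th name of a configuration occurs in one of its sets. By induction, $Z(\zeta)$ is total on $D$ for all $\zeta>0$. At successor stages this is (a) for $\Psi'$. At limit stages it holds because $W_c$ is finite, so that each point lies in one set $Z(\zeta)_{c,q}$ cofinally often. The same argument applies to the value of $\Psi$.

For (b), let $\bar\xi$ have length $i-1$, and assume that $Z^d$ is $(d,\bar\xi)$-sound for all $d<e$. We show by induction on $\zeta$ that $Z(\zeta)$ is $(e,(\bar\xi,\zeta))$-sound.
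\begin{itemize}
\item If $N_c(q)$ contains the $i$-th name of $c$, then no $(q,s)$ strictly meets $(c;\bar\xi,0)$. This settles $\zeta=0$.
\item By the induction hypothesis and (b) for $\Psi'$, the blame $Z(\zeta+1)$ is $(\bar\xi,\zeta)$-sound. This suffices, since a position that strictly meets $(c;\bar\xi,\zeta+1)$ also meets $(c;\bar\xi,\zeta)$.
\item Let $\eta$ be a limit, and let $(q,s)$ strictly meet $(c;\bar\xi,\eta)$. Then it strictly meets $(c;\bar\xi,\zeta)$ for all sufficiently large $\zeta<\eta$. For these $\zeta$ we have $s\notin Z(\zeta)_{c,q}$, and so $s\notin Z(\eta)_{c,q}$.
\end{itemize}
Finally, if $(q,s)$ meets $(c;\bar\xi)$, then it strictly meets $(c;\bar\xi,\zeta)$ for all sufficiently large ordinals $\zeta$. Hence $s$ does not satisfy $\Psi_{c,q}$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{t:int}]
Proposition~\ref{p:inv} shows that (2) implies (1). Assume (1). By Fact~\ref{f:aut}, choose automata $\bbA$ for $\phi$ and $\bbB$ for $\neg\psi$. By Proposition~\ref{p:models}, $\exists$ does not win the joint game from $c_0$, so $c_0\in G_1$. Proposition~\ref{p:blame} with $e=1$ gives formulas $\Psi_{c_0,a_I}$ and $\Psi_{c_0,b_I}$ with free variables in $P$. At the root of any tree model at least one of them holds. The first implies that $\bbA$ rejects, and the second that $\bbB$ rejects. So $\theta=\neg\Psi_{c_0,a_I}$ follows from $\phi$ and implies $\psi$.
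\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
One direction is Proposition~\ref{p:inv}. If $\phi$ is invariant, Theorem~\ref{t:int} with $\psi=\phi$ gives a formula $\theta\in\RML_\fun$ that agrees with $\phi$ on tree models. Both formulas are invariant, so by Fact~\ref{f:tree} they agree on all pointed models.
\end{proof}

\begin{rem}
Suppose that every predicate lifting for $\fun$ is a Boolean combination of liftings from a set $\Lambda$, applied to Boolean combinations of variables. Then only modalities from $\Lambda$ are needed in $\theta$. For Kripke models, the diamond suffices.
\end{rem}

\section{Beyond monadic second-order logic}

\subsection{No exact generic logic}

\begin{defi}\label{d:lb}
A logic is \emph{lifting-based} if the following two conditions hold. Its formulas for a functor $\fun$ are obtained by inserting predicate liftings for $\fun$ (either arbitrary ones, or monotone ones only) into a collection of schemes that does not depend on $\fun$. And the truth of an instance at a point of $\bbS$ depends only on the scheme, the point, the set $S$, the valuation, and the operations $\lambda^\bbS$ of the inserted liftings.
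\end{defi}

Examples are $\muML$, $\RML$ and $\MSO$. Recall the subfunctor $\Ff\subseteq\Id^4$ of Theorem~\ref{t:nogo}. Every $\Ff$-model is an $\Id^4$-model. We write $\sigma(s)=(s_1,s_2,s_3,s_4)$ and call $s_i$ the $i$-th successor of $s$.

\begin{lem}\label{l:ext}
Every predicate lifting for $\Ff$ is the restriction of one for $\Id^4$, which can be taken monotone if the given one is.
\end{lem}

\begin{proof}
A set $E\subseteq\Ff\psf A$ is also a subset of $(\psf A)^4$, which gives the first claim. In the monotone case we use the upward closure of $E$ under coordinatewise inclusion. We must check that $u\in E$ and $u\le u'\in\Ff\psf A$ imply $u'\in E$. If $u$ and $u'$ satisfy the same one of the two equations defining $\Ff$, this is monotonicity on a three-element frame. Otherwise, by symmetry, $u=(a,a',b,b)$ and $u'=(c,c,d,d')$. Then $(c,c,b,b)$ lies between them and shares an equation with each.
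\end{proof}

We use one propositional variable, and call a point \emph{red} if it holds there. Informally, a red point is a false statement, and any other point $s$ is the implication from $s_3$ to $s_4$. A \emph{certificate} in an $\Ff$-model is a pair $(\Tr,\Fa)$ of sets of points such that:
\begin{enumerate}
\item[(C1)] if $s\in\Tr$, then $s$ is not red, and either $s_4\in\Tr$, or else $s_3=s_4$, $s_1\in\Tr$ and $s_2\in\Fa$;
\item[(C2)] if $s\in\Fa$ is not red, then $s_3\in\Tr$ and $s_4\in\Fa$;
\item[(C3)] from every $s\in\Fa$, a red point is reached in finitely many steps along fourth successors.
\end{enumerate}
Let $\phi$ say that the distinguished point lies in $\Tr$ for some certificate. This is expressible in $\MSO_\Ff$ using the four monotone liftings ``the $i$-th successor lies in the given set''.

\begin{lem}\label{l:cert}
No point in the second component of a certificate satisfies $\phi$, and $\phi$ is invariant.
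\end{lem}

\begin{proof}
Suppose that a certificate has $\Tr\cap\Fa\ne\emptyset$. Take $s$ in this intersection for which the number of steps in (C3) is least. Then $s$ is not red, so $s_3\in\Tr$ and $s_4\in\Fa$. In both cases of (C1) we get $s_4\in\Tr$, contradicting minimality. So $\Tr$ and $\Fa$ are disjoint. The first claim follows, since the componentwise union of two certificates is a certificate.

Let $g$ be a morphism of $\Ff$-models. The image of a certificate under $g$ is clearly a certificate. For the preimage of a certificate $(\Tr,\Fa)$, the only issue is the equation in (C1). Suppose that the second case of (C1) holds at $g(s)$. Then $g(s_1)\in\Tr$ and $g(s_2)\in\Fa$, so $s_1\ne s_2$. By the definition of $\Ff$, we get $s_3=s_4$. Hence $g$ preserves and reflects $\phi$.
\end{proof}

\begin{prop}\label{p:noext}
No invariant formula of $\MSO_{\Id^4}$ agrees with $\phi$ on all pointed $\Ff$-models.
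\end{prop}

\begin{proof}
Let $\psi$ be such a formula. Its truth at a point depends only on the unravelling of that point into a coloured complete $4$-ary tree. Every lifting for $\Id^4$ is a Boolean combination of statements about the four successors. So by Rabin's theorem \cite{Rab}, a nondeterministic parity tree automaton accepts exactly the complete $4$-ary trees satisfying $\psi$.

For $m\ge1$, the \emph{block} $B_m$ is a chain of $m$ non-red nodes linked by fourth successors and ending in the all-red tree. The other $3m$ successors of these nodes are holes. The \emph{outcome} of a run on $B_m$ is the set of pairs consisting of the state at a hole and the largest priority on the path to that hole. The \emph{profile} of $B_m$ is the set of pairs (initial state, outcome) of those runs that are accepting on the all-red tree. There are finitely many possible profiles, and the profile of $B_{m+1}$ is a fixed function of that of $B_m$. Hence $B_m$ and $B_{2m}$ have the same profile for some $m\ge2$.

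Call a tree \emph{composite} if it is assembled from copies of $B_m$ and $B_{2m}$, with every hole filled by another such block. If one composite tree $\tau$ is accepted, then so is any other composite tree $\tau'$. To see this, fix an accepting run on $\tau$. We build a run on $\tau'$ from the top down, matching each block of $\tau'$ with a block of $\tau$ that is entered in the same state. On the block of $\tau'$ we use a run that is accepting on the all-red tree and has the same outcome as the run on its match. We then match each hole with a hole giving the same pair. A branch of $\tau'$ either ends in an all-red tree, or has the same sequence of blockwise largest priorities as some branch of $\tau$. So the new run is accepting.

For points $z$ and $w$, let $z\Rightarrow w$ denote a non-red point with successors $(z,z,z,w)$. Let $z\Rightarrow^j w$ denote the first point of a chain $z\Rightarrow(z\Rightarrow\cdots(z\Rightarrow w))$ of $j$ such points. Let $\mathsf r$ be a red point that is its own successor in every direction. Define a finite $\Ff$-model by
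\[
\mathsf c=(\mathsf c\Rightarrow^m\mathsf r),\qquad
\mathsf f=(\mathsf t\Rightarrow^m\mathsf r),\qquad
\mathsf t=(\mathsf c\Rightarrow^{m-1}\mathsf d),
\]
where $\mathsf d$ is a non-red point with successors $(\mathsf t,\mathsf f,\mathsf c,\mathsf c)$. Let $\Tr$ consist of the chain from $\mathsf t$ to $\mathsf d$, and $\Fa$ of the chain from $\mathsf f$ to $\mathsf r$, endpoints included. This is a certificate. So $\mathsf t$ satisfies $\phi$, and by Lemma~\ref{l:cert} $\mathsf f$ does not.

The unravellings of $\mathsf c$ and $\mathsf f$ begin with $B_m$. That of $\mathsf t$ begins with $B_{2m}$, since its fourth successors pass through $\mathsf d$ and then through the chain of $\mathsf c$. In each case the holes are filled by unravellings of $\mathsf c$, $\mathsf t$ and $\mathsf f$. So all three trees are composite, and $\psi$ does not distinguish $\mathsf t$ from $\mathsf f$. This is a contradiction.
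\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nogo}]
Suppose that a lifting-based logic coincides with the invariant fragment for both functors. By Lemma~\ref{l:cert}, one of its formulas for $\Ff$ is equivalent to $\phi$. Replace the liftings in this formula by the extensions from Lemma~\ref{l:ext}. The result is a formula for $\Id^4$ that agrees with $\phi$ on $\Ff$-models. By assumption it is equivalent to an invariant formula of $\MSO_{\Id^4}$, contradicting Proposition~\ref{p:noext}.
\end{proof}

The same argument shows that $\phi$ is not definable in $\muML_\Ff$. Combined with Theorem~\ref{t:main}, it also shows that $\RML_{\Id^4}$ is not contained in $\MSO_{\Id^4}$.

\subsection{Interpolation for Kripke models}

For the powerset functor, the $\mu$-calculus is expressively complete. It is nevertheless too weak for Theorem~\ref{t:int}.

\begin{prop}\label{p:kripke}
For $\fun=\psf$ there are $\MSO$ formulas satisfying condition \textup{(1)} of Theorem~\ref{t:int} that have no bisimulation-invariant interpolant in $\MSO$.
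\end{prop}

\begin{proof}
Call a point a \emph{disjunction} if it satisfies $p$, and an \emph{equivalence} otherwise. Define the true and the false points inductively. A disjunction is true if some successor is true, and false if all successors are false. An equivalence is true if it has exactly one successor, and false if it has a true successor and a false successor. Both notions are definable in $\MSO$.

No false point is bisimilar to a true point. Otherwise, take such a pair in which the false point is derived at the least possible stage. For disjunctions, the true successor of the true point is bisimilar to a successor of the false point. For equivalences, all successors of the false point are bisimilar to each other. Either way we find a pair with an earlier false point. So ``true'' and ``not false'' satisfy condition (1).

Suppose that they have an invariant interpolant in $\MSO$. By \cite{JW}, it is recognised by a modal automaton. Let the \emph{type} of a point be the set of states from which this automaton accepts it. The type is determined by the colour of the point and the set of types of its successors. Choose $m\ge1$ such that $g^m$ is idempotent for every map $g$ on the finite set of types.

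Let $\bot$ be a disjunction without successors. Let $z\Rightarrow w$ be a disjunction with two successors: $w$, and an equivalence with successors $z$ and $w$. Take a point $\mathsf c=(\mathsf c\Rightarrow^m\bot)$ in a finite model, and let $x$ be its type. Let $g$ be the map that computes the type of $z\Rightarrow w$ from that of $w$, when $z$ has type $x$. Then $x=g^m(\mathrm{type}(\bot))$, and hence $g^m(x)=x$.

Let $\mathsf t$ be a tree of the shape $\mathsf c\Rightarrow^m\mathsf c$, built from unravellings of $\mathsf c$, in which the innermost equivalence has a single successor. It is true, and has type $g^m(x)=x$. A tree of the shape $\mathsf t\Rightarrow^m\bot$ is then false, and it too has type $x$. So the interpolant does not separate them, a contradiction.
\end{proof}

\section{Future work}

We close with three questions.
\begin{enumerate}
\item Can the revision semantics in Theorems~\ref{t:main} and~\ref{t:int} be replaced by the inflationary semantics of \cite{DGK}? Our proof lets a blame move from one state to another during the iteration, and we do not know how to avoid this.
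\item Does Theorem~\ref{t:main} hold over finite models, for every functor? The algebraic methods of \cite{CDK} are the natural source for the automata that would be needed.
\item For a finitely presented functor, can one decide whether a given invariant formula of $\MSO_\fun$ already has an equivalent in $\muML_\fun$?
\end{enumerate}

\end{document}
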